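\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} \textit{#2}\par\smallskip\noindent}

\title{A sharp semidegree threshold for partitioning tournaments into highly connected parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomassen asked how much connectivity forces a tournament to have a vertex partition into $t$ strongly $k$-connected subtournaments. Jian, Gao and Zhou recently proved that $100(kt+1)$ is enough. We show that $(4/3+o(1))kt$ is enough, where the error term tends to zero as $k\to\infty$, uniformly in $t$ and in the order of the tournament. More precisely, it suffices to have connectivity $(1+o(1))kt$ and minimum semidegree $(4/3+o(1))kt$, and both constants in this statement are best possible. The extremal construction also shows that connectivity $(1+o(1))kt$ alone does not suffice. Our upper bounds allow a different connectivity to be prescribed for each part.
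\end{abstract}

\maketitle

\section{Introduction}
\subsection{Partitioning tournaments of arbitrary order}
By a theorem of Hajnal~\cite{Haj} and Thomassen~\cite{Thom}, the vertices of a graph of sufficiently high connectivity can be split into two sets, each inducing a $k$-connected graph. This paper concerns the quantitative form of the analogous statement for tournaments.

A digraph is \emph{strongly $k$-connected} if it has more than $k$ vertices and remains strongly connected whenever fewer than $k$ of them are deleted. The \emph{minimum semidegree} $\delta^0(D)$ of a digraph $D$ is the smallest of all its in- and out-degrees. Our starting point is a problem of Thomassen (see~\cite{Reid}).

\begin{problem}
Let $f(k_1,\dots,k_t)$ be the least $K$ such that every strongly $K$-connected tournament $T$ has a vertex partition $V_1,\dots,V_t$ in which each $T[V_i]$ is strongly $k_i$-connected. Is $f(k_1,\dots,k_t)$ always finite?
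\end{problem}

Write $f_t(k)$ for this function when all the $k_i$ equal $k$. K\"uhn, Osthus and Townsend~\cite{KOT} solved the problem by proving that $f_t(k)=O(k^6t^3\log(kt))$, and conjectured a linear bound. After an improvement by Kang and Kim~\cite{KK}, the conjecture was confirmed by Gir\~ao and Letzter~\cite{GL}. The best bound we know of is due to Jian, Gao and Zhou~\cite{JGZ}, whose theorem gives $f(k_1,\dots,k_t)\le100(1+\sum_ik_i)$. We reduce the leading constant to $4/3$.

\begin{theorem}\label{thm:f}
There is a constant $C$ such that for all positive integers $k_1,\dots,k_t$,
\[
f(k_1,\dots,k_t)\le\frac43\sum_{i=1}^tk_i+C\sum_{i=1}^tk_i^{0.95}.
\]
\end{theorem}

This improves on~\cite{JGZ} once the $k_i$ exceed an absolute constant. Some error term is needed. Indeed, there are strongly $j$-connected tournaments on $2j+1$ vertices, so $f_t(1)\ge3t/2-O(1)$. The exponent $0.95$ has not been optimised.

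Theorem~\ref{thm:f} is an immediate consequence of our main result, in which the factor $4/3$ is required only of the semidegree.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $k_1,\dots,k_t$ and $K$ be positive integers with $K\ge\sum_i(k_i+Ck_i^{0.95})$. Then every strongly $K$-connected tournament $T$ with $\delta^0(T)\ge4K/3$ has a vertex partition $V_1,\dots,V_t$ in which each $T[V_i]$ is strongly $k_i$-connected.
\end{theorem}

\subsection{Sharpness of the two conditions}
For $k\ge2$, connectivity $kt$ is necessary however large the semidegree is. To see this, take a long transitive tournament with its edges directed forwards. Reverse $d$ edges at each of its last $d$ vertices, with distinct other ends among the earlier vertices. Call the result $L$, and let $L'$ be a reversed copy of $L$. Every subtournament of $L$ has a vertex of in-degree at most one. Let $M$ be transitive on $kt-1$ vertices, and direct all edges from $L'$ to $L$, from $L$ to $M$ and from $M$ to $L'$. This tournament is strongly $(kt-1)$-connected and has minimum semidegree at least $d-1$. But each of its strongly $k$-connected subtournaments uses at least $k$ vertices of $M$.

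The semidegree constant $4/3$ is also best possible.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there are $c>0$ and $k_0,t_0$ such that the following holds for all $k\ge k_0$ and $t\ge t_0$. There is a strongly $\lceil(1+c)kt\rceil$-connected tournament $T$ with $\delta^0(T)\ge(4/3-\varepsilon)kt$ which has no vertex partition into $t$ strongly $k$-connected subtournaments.
\end{theorem}

Chen, Gould and Li~\cite{CGL} proved that for $k=1$ connectivity $t$ suffices if there are at least $8t$ vertices. One might therefore expect that $f_t(k)=(1+o(1))kt$ as $k\to\infty$. Theorem~\ref{thm:lower} refutes this for large $t$. Since $f_{t^j}(k)\le f_t(f_{t^{j-1}}(k))$, it refutes it for every fixed $t\ge2$. We do not determine the asymptotics of $f_t(k)$ itself. For large $k$ and $t$ our results give
\[
(1+c)kt\le f_t(k)\le(4/3+o(1))kt.
\]

\begin{problem}
Determine $\limsup_{k\to\infty}f_t(k)/(kt)$ for each $t\ge2$.
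\end{problem}

Section~\ref{sec:tools} contains notation and tools, including the lemma from which the constant $4/3$ arises. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Notation, tools and preliminary results}\label{sec:tools}

Paths are directed, and `$k$-connected' means strongly $k$-connected. A digraph is \emph{semicomplete} if any two vertices are joined in at least one direction. We write $N^+(v)$ and $N^-(v)$ for out- and in-neighbourhoods, and $A\Rightarrow B$ if all edges between $A$ and $B$ are directed towards $B$. A \emph{cut} is a pair $(A,B)$ of disjoint nonempty vertex sets. Its \emph{separator} $S$ consists of all remaining vertices. An edge \emph{crosses} the cut if it goes from $A$ to $B$, and $e(A,B)$ counts these edges. A \emph{separation} is a cut with $e(A,B)=0$. By Menger's theorem, every cut of a $k$-connected digraph satisfies
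\begin{equation}\label{eq:cut}
|S|+e(A,B)\ge k.
\end{equation}

We use Hoeffding's inequality as follows. Let the $\xi_j$ be independent $0/1$ variables, and let $0\le a_j\le a$ and $\sum a_j\le s$. Then $\sum a_j\xi_j$ differs from its mean by more than $\lambda$ with probability at most $2e^{-2\lambda^2/(as)}$.

We also need two facts from polyhedral combinatorics, both of which can be found in~\cite{Sch}. First, the incidence matrix between the arcs of an oriented tree and any family of directed paths in it is totally unimodular. Second, suppose that a linear system in nonnegative variables has integer data, and that for every integer objective with a finite optimum the dual program has an integer optimal solution. Then all vertices of the polyhedron are integral (Edmonds and Giles~\cite{EG}).

\begin{proposition}\label{prop:deg}
Let $T$ be a tournament and $s\in\mathbb N$.
\begin{enumerate}[{\rm(i)}]
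\item Fewer than $2s$ vertices have out-degree below $s$, and likewise for in-degree.
\item If $x$ lies in a set of $j$ vertices of smallest out-degree, then fewer than $j+2s$ vertices $v\in N^+(x)$ satisfy $|N^+(v)\cap N^-(x)|\le s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows by averaging. If $v\in N^+(x)$ and $d^+(v)\ge d^+(x)$, then
\[
|N^+(v)\cap N^-(x)|\ge d^+(x)-|N^+(v)\cap N^+(x)|=1+|N^-(v)\cap N^+(x)|.
\]
So (ii) follows by applying (i) to $T[N^+(x)]$.
\end{proof}

A set of edges is a \emph{pseudoforest} if each edge can be assigned to one of its ends so that no vertex receives two edges. Each component of its underlying graph then has at most one cycle.

\begin{proposition}\label{prop:sep}
Let $b\ge1$. From a pseudoforest on $n$ vertices one can delete at most $2n/b$ vertices so that all remaining components have at most $b$ vertices.
\end{proposition}
\begin{proof}
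In every component with more than $b$ vertices, delete a vertex of its cycle, if there is one. Root the resulting trees. Then repeatedly delete a deepest vertex whose subtree has more than $b$ vertices. Each of the two stages deletes at most $n/b$ vertices.
\end{proof}

Shortest path systems play an important role in~\cite{KOT,GL,JGZ}. The next lemma is a variant of the interval representation in~\cite[Lemma~2.5]{JGZ}. Given a system of disjoint paths, call a vertex \emph{free} if it lies on none of them. Suppose that each path carries a \emph{pointer} at one of its vertices. The vertices before the pointer are \emph{past}, and those at least three steps after it are \emph{future}. A \emph{sweep} starts with all pointers at the first vertices, advances one pointer by one step at a time, and ends when no future vertex remains.

\begin{lemma}\label{lem:sweep}
Consider a system of disjoint paths in a tournament whose total length is minimal for its sets of first and last vertices. It has a sweep in which at no time is there an edge from a past vertex to a future vertex, or a path of length two from a past vertex through a free vertex to a future vertex.
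\end{lemma}
\begin{proof}
Call a pointer \emph{blocked} if it reaches a future vertex by an edge or by such a path of length two. The set of future vertices only shrinks. So it suffices to show that, while future vertices remain, some path containing one has an unblocked pointer.

Suppose not. Then there are paths $P_1,\dots,P_j$ such that the pointer of $P_i$ reaches a future vertex of $P_{i+1}$ in this way, with indices modulo $j$. If $j$ is minimal, these connections use distinct free vertices. On each $P_i$ remove the part between the pointer and the chosen future vertex, and insert the connections. This removes at least $3j$ edges and adds at most $2j$, contradicting minimality.
\end{proof}

The following lemma is the heart of the argument. It finds a pseudoforest such that connectivity is maintained when all other edges are given a small capacity. Such a structure survives a random colouring that is constant along the pseudoforest. The uncrossing technique in the proof goes back to Edmonds and Giles~\cite{EG}, to Mader's work on minimally connected digraphs~\cite{Mad}, and to Frank and Jord\'an~\cite{FJ}.

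\begin{lemma}\label{lem:forest}
Let $k,\ell,\Delta\in\mathbb N$ with $\Delta\le\ell$. Let $D$ be a $k$-connected semicomplete digraph on $n$ vertices such that
\begin{enumerate}[{\rm(i)}]
\item $\delta^0(D)\ge4k/3+13\ell$;
\item every nonempty set $A$ with $|A|\le2k/3$ contains a vertex with more than $k+3\ell$ out-neighbours outside $A$, and a vertex with more than $k+3\ell$ in-neighbours outside $A$.
\end{enumerate}
Then there are a pseudoforest $F\subseteq E(D)$ and a set $Z$ of at most $2n\Delta/\ell$ vertices with the following property. If $(A,B)$ is a cut with $|A|,|B|\ge\Delta$ and $Z\subseteq S$, and no edge of $F$ crosses it, then $|S|+e(A,B)/\Delta\ge k$.
\end{lemma}
\begin{proof}
We run a process in which each edge $e$ has a weight $y_e\ge0$ and is \emph{soft}, \emph{firm} or \emph{lost}. Its \emph{capacity} is $y_e+1/\Delta$, $y_e+1$ or $y_e$, respectively. The capacity of a cut is $|S|$ plus the total capacity of its crossing edges. A cut is \emph{large} if $|A|,|B|\ge\Delta$, and \emph{tight} if it is large and has capacity exactly $k$.

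Two cuts $(A,B)$ and $(A',B')$ \emph{overlap} if $A\cap A'$ and $B\cap B'$ are both nonempty. Their \emph{meet} is then $(A\cap A',B\cup B')$ and their \emph{join} is $(A\cup A',B\cap B')$. Passing to the meet and join preserves the sum of the separator sizes, and does not increase the number of times any edge crosses.

We maintain a family $\mathcal T$ of cuts and the following invariants.
\begin{enumerate}[(I1)]
\item Every large cut has capacity at least $k$.
\item The members of $\mathcal T$ are tight and no soft edge crosses them. The meet and join of overlapping members belong to $\mathcal T$.
\item Every vertex is incident with at most $2\ell$ lost edges. A vertex incident with at least $\ell$ lost edges is incident with no soft edge.
\end{enumerate}
Initially $\mathcal T=\emptyset$ and all edges are soft with weight $1$, so (I1) holds by~\eqref{eq:cut}. Before describing the process we derive six consequences of the invariants. Below, $(A,B)$ and $(A',B')$ are tight cuts with separators $S$ and $S'$. Call a set \emph{small} if it has at most $k+6\ell$ elements. Statements (a)--(d) also hold with the two sides of the cuts interchanged and all directions reversed.

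\smallskip\noindent
(a) \emph{Every vertex of $A$ sends capacity at most $1$, and at most $3\ell$ edges, to $B$. Moreover $|A|>2k/3$.}

If $|A|=\Delta$, then by (i) and (I3) each vertex of $A$ sends more than $k-|S|$ edges that are not lost to $B$. The capacity would then exceed $k$. So $|A|>\Delta$, and moving a vertex from $A$ to $S$ gives another large cut. Hence this vertex sends capacity at most $1$ to $B$, and so at most $\Delta+2\ell$ edges. Now (ii) gives $|A|>2k/3$.

\smallskip\noindent
(b) \emph{If the two cuts overlap, their meet and join are tight. Each edge of positive capacity crosses the meet and join as many times in total as it crosses the two original cuts.}

If $|A\cap A'|<\Delta$, then (a), applied to a vertex of $A\cap A'$, shows that the separator of the meet has size at least $\delta^0(D)-6\ell-\Delta>k$. So the meet has capacity at least $k$, with equality only if it is large. The same holds for the join. Their capacities sum to at most $2k$, so equality holds throughout.

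\smallskip\noindent
(c) \emph{If $A\cap A'=\emptyset$ and $A'$ is not small, then $A\subseteq S'$. In particular $A$ is small.}

We have $|A'\cap B|>6\ell$. By (a), a vertex of $A\cap B'$ would have at most $3\ell$ out-neighbours and at most $3\ell$ in-neighbours in $A'\cap B$. As $D$ is semicomplete, there is no such vertex.

\smallskip\noindent
(d) \emph{If $A$ is small and $A\cap A'\ne\emptyset$, then the two cuts overlap.}

Otherwise $B\cap B'=\emptyset$. By (a), a vertex of $A\cap A'$ then has out-degree at most
\[
n-|B|-|B'|+6\ell=|A|+|S|-|B'|+6\ell<4k/3+12\ell,
\]
contrary to (i).

\smallskip
Call an edge \emph{active} if it has positive weight and crosses a member of $\mathcal T$. Call a cut \emph{low} if its first side is small.

\smallskip\noindent
(e) \emph{Each active edge can be assigned to one of its ends so that every vertex receives total weight at most $1$.}

Assign an active edge to its tail if it crosses a low member of $\mathcal T$, and to its head otherwise. Fix a vertex $v$. By (d), we can take the meet of all low members with $v$ in their first side. All out-edges assigned to $v$ cross this meet, so by (a) their total weight is at most $1$. By (c), we can take the join of all members that are not low and have $v$ in their second side. So the in-edges assigned to $v$ also have total weight at most $1$.

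Suppose that $v$ receives edges of both kinds. Then $v\in A$ for a low $(A,B)\in\mathcal T$, and an edge $uv$ assigned to $v$ crosses some $(A',B')\in\mathcal T$ that is not low. Since $v\in A\cap B'$, (c) gives $A\cap A'\neq\emptyset$. So the cuts overlap by (d). The edge $uv$ does not cross their join, and so by (b) it crosses their meet. But the meet is low, so $uv$ was assigned to $u$, a contradiction.

\smallskip\noindent
(f) \emph{For $\gamma\in\mathcal T$ let $y(\gamma)$ be the total weight of the edges crossing $\gamma$. All vertices of the following polyhedron are integral:}
\[
\Pi=\{z\in\mathbb R_{\ge0}^{E(D)}: z(\gamma)\ge y(\gamma)\text{ for all }\gamma\in\mathcal T\}.
\]

By (I2) the numbers $y(\gamma)$ are integers. Order cuts by $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. Fix an integer objective with a finite minimum. Among the optimal dual solutions $(\pi_\gamma)$ of some fixed total mass, choose one maximising $\sum\pi_{(A,B)}(|A|-|B|)^2$, and let $\mathcal F$ be its support. Any two overlapping members of $\mathcal F$ are comparable. Otherwise we could shift mass to their meet and join. This preserves feasibility, preserves optimality by (b), and increases the chosen sum.

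Hence the members of $\mathcal F$ crossed by a given edge form a chain, which contains every member lying between two of its elements. We will represent the members of $\mathcal F$ by the arcs of an oriented tree, so that the arc of $\gamma'$ starts where that of $\gamma$ ends whenever $\gamma'$ covers $\gamma$. These chains then become directed paths. The dual program restricted to $\mathcal F$ thus has a totally unimodular matrix and an integer optimum, which proves (f).

Call a member of $\mathcal F$ that is not low \emph{high} if its second side is small, and \emph{central} otherwise. The low members form a down-set and the high members form an up-set. By (c) the central members form a chain, which we represent by a directed path (a single node if there are none). By (d) the low members above a given low member form a chain. So the members below each maximal low member $\gamma$ can be represented by a tree directed towards its root, with $\gamma$ as its last arc. Attach this root to the path just before the first central member above $\gamma$, or at the end of the path if there is none. Treat the high members symmetrically, using trees directed away from the path.

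By (d), if a low member $\gamma$ is covered by a member that is not low, then $\gamma$ is a maximal low member. The analogue holds for high members. So the only cover relations left to check are those between a low $\gamma=(A,B)$ and a high $\gamma'=(A',B')$. No central member lies between them. If their trees were attached at different nodes, some central member would therefore be incomparable with both. By (d) and (c), its separator would contain both $A$ and $B'$. These sets are disjoint and each has more than $2k/3$ elements, a contradiction. This proves (f).

\smallskip
The process repeatedly performs the first of the following steps that applies.
\begin{enumerate}[1.]
\item If some tight cut is not in $\mathcal T$, add it, and close $\mathcal T$ under meets and joins of overlapping members. Declare each soft edge crossing this cut lost and add $1/\Delta$ to its weight. Then make firm all soft edges at vertices incident with at least $\ell$ lost edges.
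\item If an edge of positive weight is not active, decrease its weight until it vanishes or a new cut becomes tight.
\item If $y$ is not integral, then by (f) there is $z\ne0$ with $y\pm z\in\Pi$. This $z$ is supported on active edges and $z(\gamma)=0$ for all $\gamma\in\mathcal T$, so it has entries of both signs. Choose its sign so that $\sum_ez_e\ge0$. Move $y$ in the direction $z$ until a weight vanishes or a new cut becomes tight.
\end{enumerate}
Steps 2 and 3 clearly preserve the invariants. In Step 1, declaring edges lost changes no capacity. By (a) it adds at most $\Delta\le\ell$ lost edges at any vertex, so (I3) is preserved. An edge crossing a meet or join crosses one of the original cuts, so no remaining soft edge crosses a member of the enlarged family. Making some soft edges firm therefore keeps these members tight.

Step 1 enlarges $\mathcal T$. Each other step either reduces the support of $y$ or is followed by Step 1. So the process terminates. At that point $y$ is integral and all edges of positive weight are active. By (e) these edges form a pseudoforest $F$.

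The total weight of the active edges never decreases, grows by at least $1/\Delta$ for each lost edge, and is at most $n$ by (e). So at most $n\Delta$ edges are lost. Hence the set $Z$ of vertices incident with at least $\ell$ lost edges has size at most $2n\Delta/\ell$. Every firm edge has an end in $Z$, and the lemma follows from (I1).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For real $x>0$, call a tournament \emph{$x$-good} if it is $\lceil x\rceil$-connected and has minimum semidegree at least $4x/3$. Theorem~\ref{thm:main} will follow by iterating the next lemma.

\begin{lemma}\label{lem:split}
There is a constant $C_0\ge10$ with the following property. Let $K\ge C_0$ be an integer, and let $p_1,p_2>C_0K^{-0.05}$ satisfy $p_1+p_2=1$. Then every $K$-good tournament $T$ has a vertex partition $V_1,V_2$ in which each $T[V_i]$ is $(p_iK-C_0K^{0.95})$-good.
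\end{lemma}

Here is an outline. If $T$ has $O(K)$ vertices, we apply Lemma~\ref{lem:forest}, cut the pseudoforest into small blocks, and colour the blocks independently. A flow that is spread thinly outside the pseudoforest then passes to each colour class with little loss. For larger $T$ we do this in an auxiliary digraph on a small core. The difficulty is that paths outside the core may be long, and may contain entire neighbourhoods of vertices. We therefore let them change colour occasionally. Lemma~\ref{lem:sweep} ensures that no separation can exploit many of these changes.

\medskip\noindent{\bf Proof of Lemma~\ref{lem:split}.}
All implicit constants are absolute, and `with high probability' refers to $K\to\infty$. Put
\[
\eta=K^{-0.05},\qquad\ell=\lceil\eta K\rceil,\qquad\Delta=\lceil\eta^4K\rceil,\qquad b=\eta^{-3}.
\]
The \emph{mirror image} of a definition or statement is obtained by reversing all edges.

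Let $X_0$ consist of $2K$ vertices of smallest out-degree, and let $Y_0$ be its mirror image. Choose $K$ disjoint paths from $X_0$ to $Y_0$ of minimum total length, allowing paths of length zero. Fix a sweep as in Lemma~\ref{lem:sweep}.

Let $X$ be the set of vertices of out-degree less than $10K$, so $|X|<20K$. Call a vertex outside $X$ \emph{popular} if it has at least $\eta^2K$ in-neighbours in $X$. Let $U$ be the set of all other vertices outside $X$. Call a vertex \emph{poor} if it lies in $X$ and has fewer than $\eta K$ out-neighbours in $U$. Fix a maximum matching directed from $X$ to $U$. The \emph{core} $W$ is the union of $X_0$, $X$, the popular vertices, the vertices of this matching, and the mirror images of these sets. Then $|W|=O(K/\eta^2)$.

A \emph{link} is a subpath of one of our $K$ paths between two consecutive core vertices. Form a semicomplete digraph $D$ from $T[W]$ by adding, where not already present,
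\begin{itemize}
\item the edge $vx$ for all distinct $v\in W$ and $x\in X_0$ such that $v$ is not poor, and the mirror images of these edges;
\item a \emph{shortcut} from the first to the last vertex of each link.
\end{itemize}

\claim{1}{$D$ satisfies the hypotheses of Lemma~\ref{lem:forest} with $k=K-11\ell$.}
A poor vertex has at least $4K/3-\ell\ge4k/3+13\ell$ out-neighbours in $T$ outside $U$, and they all lie in $W$. Every other vertex of $D$ sends edges to all of $X_0$, apart from itself. Together with the mirror image, this gives (i). For (ii), use a vertex of $A$ that is not poor if there is one. Otherwise use a vertex of out-degree at most $|A|/2$ in $T[A]$.

Let $(A,B)$ be a separation of $D$. We show that $|S|\ge K$. Suppose first that all vertices of $A$ are poor. By K\"onig's theorem the edges from $X$ to $U$ are covered by sets $X'\subseteq X$ and $U'\subseteq U\cap W$ such that our matching matches $X'$ into $U\setminus U'$. If $A\setminus X'\ne\emptyset$, let $N$ be the set of vertices outside $A\setminus X'$ that receive an edge of $T$ from it. Otherwise let $N=N_T^+(x)\setminus U$ for some $x\in A$. In both cases $N\subseteq A\cup S$ and $|N|\ge K$. Moreover $N\cap A\subseteq X'$, and $N$ avoids $U\setminus U'$. Replacing the vertices of $N\cap A$ by their matching partners gives $K$ distinct vertices of $S$.

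We may thus assume that $A$ contains a vertex that is not poor, so that $B\cap X_0=\emptyset$. Similarly we may assume that $A\cap Y_0=\emptyset$. With links replaced by shortcuts, our $K$ paths are disjoint paths in $D$, and each of them meets $S$. This proves the claim.

\medskip
Let $F$ and $Z$ be given by Lemma~\ref{lem:forest}. Using Proposition~\ref{prop:sep}, enlarge $Z$ so that all components of $F-Z$ have at most $b$ vertices. We still have $|Z|=O(\eta K)$. These components, including isolated vertices, and the single vertices of $Z$ partition $W$ into \emph{blocks}. Give each block colour $i$ with probability $p_i$, independently. Throughout, $V_i$ denotes the set of vertices of colour $i$.

\claim{2}{With high probability, for all $x,y\in W$ and $i\in\{1,2\}$, there are $p_iK-O(\eta K)$ disjoint paths in $D[W\cap V_i]$ from $N_D^+(x)$ to $N_D^-(y)$.}
In $D-Z$ give the vertices capacity $1$, the edges of $F$ infinite capacity, and all other edges capacity $1/\Delta$. There is a flow $\phi$ of value $k-|Z|$ from $N_D^+(x)$ to $N_D^-(y)$. Indeed, by the max-flow min-cut theorem it suffices to consider partitions $W=A\cup S\cup B$ with $Z\subseteq S$ and $N_D^+(x)\cap B=N_D^-(y)\cap A=\emptyset$, and with no edge of $F$ from $A$ to $B$. We need $|S|+e(A,B)/\Delta\ge k$. If $|A|,|B|\ge\Delta$, this is the conclusion of Lemma~\ref{lem:forest}. Otherwise $|S|\ge\delta^0(D)-\Delta\ge k$.

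Restrict $\phi$ to $V_i$ and multiply its values on edges outside $F$ by $1/p_i$. Leave unchanged the amounts starting at, passing through and ending at each vertex of $V_i$. The edges of $F-Z$ are monochromatic. So the failure of conservation on leaving $u\in V_i$ is
\[
\frac1{p_i}\Big|\sum_{v:\,uv\notin F}\phi(uv)\big(1_{V_i}(v)-p_i\big)\Big|.
\]
The coefficients $\phi(uv)$ sum to at most $1$, and to at most $b/\Delta$ on any block. By Hoeffding's inequality this failure is at most $\eta^{-1}\sqrt{b/\Delta}\log K$, except with probability $e^{-\Omega(\log^2K)}$. The same holds on entering $u$. Likewise, the amount starting in $V_i$ is at least $p_i(k-|Z|)-K^{0.7}$, except with probability $e^{-\Omega(\log^2K)}$.

So with high probability these estimates hold for all $x,y,u,i$. The total failure of conservation is then
\[
O\big(|W|\eta^{-1}\sqrt{b/\Delta}\log K\big)=O(K^{0.825}\log K)=o(\eta K).
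\]
Hence any vertex set meeting all paths in $D[W\cap V_i]$ from $N_D^+(x)$ to $N_D^-(y)$ has size at least $p_iK-O(\eta K)$. Menger's theorem completes the proof of the claim.

\medskip
Before colouring the remaining vertices we specify the sets that must be split proportionally. Let $Q$ be the set of past vertices after $10K$ steps of the sweep, or at its end if it is shorter. Let $\Sigma\supseteq Q$ be the set of path vertices that are not future at that time, so $|\Sigma|\le13K$. Call a vertex \emph{early} if it lies in $\Sigma$, or if it is free and all its out-neighbours on the paths lie in $\Sigma$. By Lemma~\ref{lem:sweep},
\begin{equation}\label{eq:early}
\text{if $v$ is not early, then $|Q|=10K$ and $Q\subseteq N^+(v)$.}
\end{equation}
Here and below neighbourhoods without a subscript refer to $T$. Note that every vertex of $X$ is early. An early vertex $v\in N^+(x)$ is \emph{close} to $x\in X_0$ if $|N^+(v)\cap N^-(x)|\le2K$. By Proposition~\ref{prop:deg}, at most $6K$ vertices are close to any given $x$.

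The following sets and their mirror images are the \emph{test sets}:
\begin{itemize}
\item $N^+(v)$ for each early $v$, and $N^+(v)\cap N^-(x)$ for each early $v$ and $x\in X_0\cap N^-(v)$;
\item $N^+(x)\cap U$ for each $x\in X$;
\item $Q$, $X_0$, and the set of vertices close to $x$ for each $x\in X_0$.
\end{itemize}
In the first item, if $v\in\Sigma$ and the set has more than $10K$ elements, we replace it by a subset of size $10K$. \emph{Mark} every path vertex that lies in a test set. By the definition of early vertices, only $O(K^3)$ vertices are marked. By Proposition~\ref{prop:deg}, there are $O(K(K+s))$ test sets of size at most $s$.

On each link, number the marked interior vertices in order and choose a uniformly random residue modulo $\lceil1/\eta\rceil$, independently for different links. Call an edge of the link a \emph{break} if it enters a marked interior vertex whose number has this residue. The breaks divide the interior of the link into \emph{stretches}, of which the first may be empty. Give the first stretch the colour of the first vertex of the link. If there is a break, give the last stretch the colour of the last vertex of the link. Colour all other stretches, and all free vertices outside $W$, independently with probabilities $p_1,p_2$. All vertices of $T$ are now coloured.

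At a given time of the sweep, the \emph{window} of a path consists of its pointer, the preceding vertex and the next three vertices, as far as these exist. A link is \emph{running} if its interior contains the window of its path.

\claim{3}{With high probability the following hold for $i\in\{1,2\}$.
\begin{enumerate}[{\rm(i)}]
\item Every test set $J$ satisfies $\big||J\cap V_i|-p_i|J|\big|\le(|J|+K)^{0.7}$.
\item At every time, the windows contain at most $5\eta K$ breaks in total.
\item If $\rho$ links are running at some time, then at most $p_i\rho+K^{0.7}$ of them begin in $V_i$, and at least $p_i\rho-O(\eta K)$ of them have their window inside $V_i$.
\end{enumerate}}
Condition on the breaks. Each independent choice of colour affects $O(b/\eta)=O(K^{0.2})$ vertices of a test set $J$. So (i) fails for $J$ with probability at most $2\exp(-\Omega((|J|+K)^{0.2}))$. By our count of test sets, these probabilities sum to $o(1)$, whatever the order of $T$.

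A window has at most four edges, each of which is a break with probability at most $\eta$, and different paths are independent. So at a fixed time (ii) fails with probability $e^{-K^{\Omega(1)}}$. Given the breaks, Hoeffding's inequality gives the same bound on the probability that the number of running links beginning in $V_i$ differs from $p_i\rho$ by more than $K^{0.7}$. This also applies to the number of running links whose window begins in $V_i$. Such a window is monochromatic unless it contains a break, so (iii) follows at this time. Finally, these events change only when a marked or core vertex lies in the window being moved, before or after the move. So only $O(K^3)$ times need to be considered, which proves the claim.

\medskip
Fix a colouring satisfying Claims 2 and 3, fix $i$, and write $p=p_i$. Since $p>10\eta$, every test set $J$ with $|J|\ge\eta K$ has $(1+o(1))p|J|$ vertices in $V_i$. Claim 3(i), \eqref{eq:early} and their mirror images give
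\begin{equation}\label{eq:deg}
\delta^0(T[V_i])\ge4pK/3-O(K^{0.7}).
\end{equation}
Let $(A,B)$ be a separation of $T[V_i]$ whose separator satisfies $|S|\le pK$. It remains to prove that $|S|\ge pK-O(\eta K)$.

\claim{4}{If $B\cap X_0\ne\emptyset$, then $A\subseteq X$ and all but at most $2\eta K$ vertices of $A$ are poor.}
Let $x\in B\cap X_0$. For $v\in A$ we have $N^+(v)\cap N^-(x)\cap V_i\subseteq S$. So every early vertex of $A$ is close to $x$, and $A$ has at most $7pK$ early vertices. If $A$ had a vertex that is not early, then by~\eqref{eq:early} it would contain $(Q\cap V_i)\setminus S$, which consists of more than $8pK$ early vertices. Hence all vertices of $A$ are early and $|A\cup S|\le8pK$. The test sets $N^+(v)$ now show that $A\subseteq X$.

A vertex of $A$ that is not poor has at least $p\eta K/2$ out-neighbours in $U\cap V_i$, all of which lie in $S$. Each vertex of $U$ has fewer than $\eta^2K$ in-neighbours in $X$. So there are at most $|S|\eta^2K/(p\eta K/2)\le2\eta K$ such vertices of $A$, as claimed.

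\claim{5}{At most $|S\setminus W|+O(\eta K)$ links begin in $A$ and end in $B$.}
Consider the first time at which no future vertex lies in $A$. At that time at most one past vertex lies in $B$. Indeed, unless the sweep has just started, one step earlier a future vertex of $A$ sent edges to all past vertices. We disregard the path containing this exceptional vertex, and the paths whose window contains a break. Every link from $A$ to $B$ on a path without the exceptional vertex meets the window of that path. So we have disregarded only $O(\eta K)$ links from $A$ to $B$.

Consider a remaining link from $w\in A$ to $w'\in B$ that is not running. Its intersection with the window contains $w$ or $w'$ and has no break, so it lies in $V_i$. This subpath starts at $w$ or at a past vertex, hence outside $B$. It ends at $w'$ or at a future vertex, hence outside $A$. So it contains a vertex of $S$, which is interior to the link.

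Suppose that $\rho$ links are running. By Claim 3(iii), at most $p\rho+K^{0.7}$ of them begin in $A$. At least $p\rho-O(\eta K)$ of them have their window in $V_i$. Such a window goes from a past vertex to a future vertex, and so, with at most one exception, it contains a vertex of $S\setminus W$. Interiors of links are disjoint, and the claim follows.

\medskip
If $B\cap X_0\ne\emptyset$, let $A'$ be the set of poor vertices in $A$. By~\eqref{eq:deg} we have $|A|\ge pK/4>2\eta K$, so $A'\neq\emptyset$ by Claim 4. Otherwise let $A'=A\cap W$, which contains the nonempty set $(X_0\cap V_i)\setminus S$. Define $B'$ by the mirror image of this rule. Then $(A',B')$ is a cut of $D[W\cap V_i]$ whose separator has size at most $|S\cap W|+4\eta K$. Only shortcuts cross it.

Apply Claim 2 with $x\in A'$ and $y\in B'$. Each of the resulting paths either meets this separator or, when extended by $x$ and $y$, uses a crossing edge. So by Claim 5,
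\[
pK-O(\eta K)\le|S\cap W|+4\eta K+|S\setminus W|+O(\eta K).
\]
Together with~\eqref{eq:deg}, this proves the lemma. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let $\alpha=0.95$ and let $C_1$ be large compared with $C_0$. For nonempty $I\subseteq\{1,\dots,t\}$ put
\[
s_I=\sum_{i\in I}k_i\qquad\text{and}\qquad g(I)=s_I+2C_1\sum_{i\in I}k_i^\alpha-C_1s_I^\alpha.
\]
Then $s_I+C_1s_I^\alpha\le g(I)\le(1+2C_1)s_I$. We show by induction on $|I|$ that every $g(I)$-good tournament has a partition into $k_i$-connected subtournaments, one for each $i\in I$. This gives the theorem with $C=2C_1$. The case $|I|=1$ is trivial.

Let $|I|\ge2$. If $k_j>2s_I/3$ for some $j\in I$, put $K_1=k_j$ and $K_2=g(I\setminus\{j\})$. Then $g(I)-K_1-K_2\ge C_1k_j^\alpha$. Otherwise $I$ has a partition $I_1,I_2$ with $s_{I_1},s_{I_2}\ge s_I/3$, and we put $K_1=g(I_1)$ and $K_2=g(I_2)$. Since $(1/3)^\alpha+(2/3)^\alpha>1+1/40$, in both cases
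\[
g(I)-K_1-K_2\ge C_1s_I^\alpha/40\ge2C_0\,g(I)^\alpha+1.
\]
The last inequality holds because $\alpha<1$ and $C_1$ is large. So Lemma~\ref{lem:split}, with $K=\lfloor g(I)\rfloor$ and suitable $p_1,p_2$, gives a partition into a $K_1$-good and a $K_2$-good subtournament. The induction hypothesis finishes the proof. \qed

\section{Tournaments without a partition}\label{sec:lower}

In this section we construct tournaments in which a partition would require a sparse expander to be almost monochromatic.

An \emph{iterated triangle} on at most two vertices is any tournament of that order. On $n\ge3$ vertices it consists of three iterated triangles $R_1\Rightarrow R_2\Rightarrow R_3\Rightarrow R_1$ whose orders are as equal as possible. It is $\lfloor n/3\rfloor$-connected and has minimum semidegree $n/2-O(\log n)$. Each of its $k$-connected subtournaments has at least $3k$ vertices, since it either lies in one $R_j$ or has at least $k$ vertices in each of them.

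\medskip\noindent{\bf Proof of Theorem~\ref{thm:lower}.}
Let $\beta>0$ be a small absolute constant, let $\gamma=\min\{\varepsilon/3,1/100\}$, and let $c=\beta\gamma/20$. Suppose that $k$ and $t$ are large in terms of these constants. Put $r=\lfloor\gamma kt\rfloor$, and let $m$ be the least integer with $3m+2r-36\ge(1+c)kt$.

Take six disjoint sets, which we call \emph{parts}, with
\[
|X|=|Y|=2m,\qquad|P|=3m,\qquad|Q|=m,\qquad|H|=|H'|=r.
\]
Put iterated triangles on $X$, on $Y$ and on $R=P\cup Q$. Put transitive tournaments on $H$ and on $H'$. Orient the remaining edges by
\begin{gather*}
X\Rightarrow Y\Rightarrow P\Rightarrow X,\qquad X\Rightarrow Q\Rightarrow Y,\\
R\Rightarrow H\Rightarrow X\cup Y\Rightarrow H'\Rightarrow R,\qquad H'\Rightarrow H.
\end{gather*}
Choose $r$-element sets $X_0\subseteq X$, $Y_0\subseteq Y$ and $P_0\subseteq P$. Obtain $T$ by reversing a perfect matching between each of these three sets and each of $H,H'$. The reversed edges go
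\[
X_0\to H,\quad Y_0\to H,\quad H\to P_0,\quad H'\to X_0,\quad H'\to Y_0,\quad P_0\to H'.
\]
Each vertex is incident with at most three of them. The description of $T$ is symmetric under reversing all edges while exchanging $X$ with $Y$ and $H$ with $H'$. Also
\[
\delta^0(T)\ge4m-O(\log m)\ge(4/3-\varepsilon)kt.
\]

Following the matchings through $X_0$, $Y_0$ and $P_0$ gives bijections $\sigma_1,\sigma_2,\sigma_3\colon H\to H'$. We choose the matchings so that
\begin{equation}\label{eq:exp}
\max_{j\in\{2,3\}}|\sigma_1(J)\,\triangle\,\sigma_j(J)|>2\beta r\quad\text{for all $J\subseteq H$ with }r/4\le|J|\le3r/4.
\end{equation}
Independent random matchings have this property with positive probability. Indeed, with $M=\sum_{j\le2\beta r}\binom rj$, a given $J$ violates it with probability at most $M^2/\binom r{|J|}^2$. The sum over all $J$ is at most $rM^2/\binom r{\lceil r/4\rceil}$, which is less than $1$ as $\beta$ is small.

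\claim{1}{$T$ is $(3m+2r-36)$-connected.}
Suppose that $T$ has a separation $(A,B)$ with a smaller separator $S$. Whenever $A$ or $B$ has at most three vertices in a part, move these vertices to $S$. Now $|S|<3m+2r$, and $|A|,|B|>r$ by the semidegree bound. If $A$ meets a part $U$ and $B$ meets a different part $U'$, then $U'\Rightarrow U$ held before the matchings were reversed.

Neither $X$ nor $Y$ meets both $A$ and $B$, since all other parts would then lie in $S$. They do not both lie in $S$. They do not both meet $A$, since this would force $B\subseteq H$, and by symmetry they do not both meet $B$. As $X\Rightarrow Y$, two cases remain.

First suppose that $Y$ meets $A$ and $X$ meets $B$. Then $P\subseteq S$ and $H\cap A=H'\cap B=\emptyset$. As $H'\Rightarrow H$, one of $H,H'$ lies in $S$, and by symmetry we may assume that $H'$ does. Each of the $r$ edges from $Y_0$ to $H$ also meets $S$. So $|S|\ge3m+2r$, a contradiction.

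Now suppose that exactly one of $X,Y$ lies in $S$. By symmetry we may assume that the other meets $A$. Then $B\subseteq R\cup H$, so $B$ meets $R$ and $H'\subseteq S$. Moreover $A$ misses $R$, as otherwise $|S|\ge2m+\lfloor4m/3\rfloor$. If $Y$ meets $A$, then $X\cup P\subseteq S$, which is impossible. So $X$ meets $A$ and $Y\cup Q\cup H'\subseteq S$. Each of the $r$ disjoint paths $X_0\to H\to P_0$ also meets $S$. Again $|S|\ge3m+2r$, and the claim is proved.

\medskip
Suppose that $V(T)$ is partitioned into $t$ classes, each inducing a $k$-connected subtournament. Call a vertex of $H\cup H'$ \emph{whole} if its three matching partners lie in its own class, and \emph{broken} otherwise. Give weight $1/3$ to the vertices of $X\cup Y\cup P$ and weight $2/3$ to those of $Q$. Give weight $1$ to whole vertices and $5/6$ to broken ones. If $N$ vertices are broken, the total weight is $3m+2r-N/6$.

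\claim{2}{Every class $Z$ has weight at least $k-4$.}
The class $Z$ cannot lie in $H$ or in $H'$. If it lies in $X$, $Y$ or $R$, then $|Z|\ge3k$ and we are done. Suppose that $Z$ splits into two nonempty sets such that all edges from the first to the second are reversed edges. Then the first has minimum out-degree, and the second minimum in-degree, at least $k-3$. So $|Z|\ge4(k-3)$ and we are done again. Assume from now on that none of this happens. In particular $Z$ meets $X\cup Y$.

Let $x,y,p,q,h,h'$ be the sizes of the intersections of $Z$ with the six parts. All cuts and edge counts below refer to $T[Z]$.

Suppose that $x,y>0$. Applying~\eqref{eq:cut} to $(Y,X\cup Q\cup H)$, $(X,P\cup H)$ and $(X\cup H,P)$ gives
\[
p+h'+e(Y,H)\ge k,\qquad y+q+h'+e(X,H)\ge k,\qquad y+q+h'+e(H,P)\ge k.
\]
(If $p=0$, the last two inequalities follow from the first, since $e(Y,H)\le y$.) Adding these and their three symmetric counterparts, we obtain
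\[
2(x+y+p)+4q+3(h+h')+e^*\ge6k,
\]
where $e^*$ is the number of reversed edges inside $Z$. A whole vertex accounts for three of these edges and a broken vertex for at most two. So the left-hand side is at most six times the weight of $Z$.

By symmetry it remains to treat $x>0$ and $y=0$. By our assumption $Z$ meets both $P\cup H$ and $Q\cup H'$. The cuts $(X,P\cup H)$ and $(Q\cup H',X)$ give
\[
q+h+h'\ge k\qquad\text{and}\qquad p+h+h'\ge k.
\]
If $h+h'=0$, the weight is at least $2q/3+p/3\ge k$. Otherwise the out-degree of the sink of $Z\cap H$, or the in-degree of the source of $Z\cap H'$, shows that $x\ge k-1$. The weight is then at least $(x+p+q+2h+2h')/3\ge k-1$. This proves the claim.

\medskip
Suppose that no class contains more than half of $H$. Then some union of classes meets $H$ in a set $J$ with $r/4\le|J|\le3r/4$. Let $J'$ be the intersection of this union with $H'$. If $u\in H$ and $\sigma_j(u)$ are both whole, they lie in the same class. So $|\sigma_j(J)\,\triangle\,J'|\le N$ for each $j$, and~\eqref{eq:exp} gives $N>\beta r$. By Claim 2,
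\begin{equation}\label{eq:final}
t(k-4)\le3m+2r-\beta r/6.
\end{equation}
If instead some class contains more than half of $H$, then its weight is at least $r/3$. As $t$ is large, this is at least $k+\beta r/6$, so~\eqref{eq:final} holds in this case too.

Since $3m+2r\le(1+c)kt+39$, inequality~\eqref{eq:final} implies that $\beta r/6\le ckt+4t+39$. For large $k$ this contradicts $r=\lfloor\gamma kt\rfloor$ and $c=\beta\gamma/20$. \qed

\end{document}
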